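\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}.\ }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The critical charge for elastic annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the sum $\lambda P+W+QV_\alpha$ of perimeter, elastica and Riesz energies among planar sets of given area. For every $\alpha\in(0,2)$ and every small $\lambda$ we determine the phase diagram exactly. Up to a critical charge the unique minimizer is a centered annulus, and above it there is no minimizer. The critical charge is the one at which an annulus has the same energy as two annuli of half the area, and we compute its asymptotics as $\lambda\to0$.

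We then ask whether the problem reduces to discs and annuli for all $\lambda$ and $Q$. We prove that it does if $\alpha$ is close to $2$, and that it does not if $\alpha$ is close to $0$.
\end{abstract}

\maketitle

\section{Introduction}

In liquid drop models, surface tension holds a charged body together and a repulsive interaction tends to break it up. Goldman, Novaga and R\"oger \cite{GNR} added a bending energy to this competition. In the plane their functional is
\[
 \F_{\lambda,Q}(E)=\lambda P(E)+W(E)+QV_\alpha(E),\qquad \lambda,Q>0,\quad \alpha\in(0,2),
\]
where $P$ is the perimeter and, with $\kappa$ the curvature of $\partial E$,
\[
 W(E)=\int_{\partial E}\kappa^2\,d\mathcal H^1,\qquad V_\alpha(E)=\int_{E\times E}\frac{dx\,dy}{|x-y|^{2-\alpha}}.
\]

Without the bending term one expects that balls minimize until it pays to split them in two, and that no minimizer exists beyond this point. In the plane this was proved for $\alpha$ close to $2$ in \cite{KM}, and recently for $\alpha=1$ in \cite{Gam2}. For dimension three see \cite{CG,DL}.

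The bending term creates a new phase. By \cite[Theorem 1.2]{GNR} there is $\bar\lambda\in(0,1)$ such that, for $Q=0$ and area $\pi$, minimizers are annuli if $\lambda<\bar\lambda$ and discs if $\lambda>\bar\lambda$. For positive charge, \cite[Theorem 1.5]{GNR} states that
\begin{itemize}
\item discs are the minimizers if $\lambda>\bar\lambda$ and $Q\le Q_1(\lambda-\bar\lambda)$;
\item centered annuli are the minimizers if $\lambda\le\bar\lambda$ and $Q\le Q_2\lambda^{\frac{3+\alpha}2}$;
\item there is no minimizer if $\alpha\in(1,2)$ and $Q\ge Q_3(\lambda+\lambda^{\frac{\alpha-1}2})$.
\end{itemize}
For small $\lambda$ the last two regions are far apart, and the exponent $\frac{3+\alpha}{2}$ was not expected to be sharp \cite[Remark 3.10]{GNR}. The later works \cite{GNRu,MNS} concern a capacitary variant of the model and the derivation of the uncharged functional from a screened interaction. We know of no published result that narrows this gap. Here we close it, for all $\alpha\in(0,2)$.

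\subsection*{Setting and main results}
Let $\M(m)$ be the class of bounded open sets of area $m$ that lie on one side of finitely many disjoint Jordan curves of class $W^{2,2}$, which form their boundary. We study
\begin{equation}\label{pb}
 I(\lambda,Q)=\inf_{\M(\pi)}\F_{\lambda,Q}.
\end{equation}
An annulus is \emph{centered} if its two circles are concentric.

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$. There is $\lambda_0(\alpha)>0$ such that for every $\lambda\in(0,\lambda_0]$ there is a charge $Q_c(\lambda)\in(0,\infty)$ with the following properties.
\begin{itemize}
\item If $0<Q\le Q_c(\lambda)$, then \eqref{pb} has a unique minimizer up to translations, and it is a centered annulus.
\item If $Q>Q_c(\lambda)$, then \eqref{pb} has no minimizer. The infimum is approached by $N\ge2$ congruent centered annuli moving away from each other.
\end{itemize}
At $Q=Q_c(\lambda)$ the minimizer has the same energy as two annuli of area $\pi/2$ at infinite distance. As $\lambda\to0$,
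\begin{equation}\label{asym}
 Q_c(\lambda)=(K_\alpha+o(1))\,\lambda^{\gamma(\alpha)},\qquad
 \gamma(\alpha)=\begin{cases}\frac{\alpha-1}{2\alpha}&\text{if }\alpha\le1,\\[2pt] \frac{\alpha-1}{2}&\text{if }\alpha\ge1,\end{cases}
\end{equation}
where $K_\alpha>0$ is given in \eqref{K}. In particular $K_1=12/\log2$.
\end{theorem}

Using the result of \cite{GNR} on $[\lambda_0,\bar\lambda]$, we see that its second statement holds on the whole range $(0,\bar\lambda]$ with $\gamma(\alpha)$ in place of $\frac{3+\alpha}2$, and that this exponent is optimal. Notice that for $\alpha<1$ the critical charge tends to infinity as $\lambda\to0$.

It is natural to ask whether discs and annuli describe the entire phase diagram. Let $I_{\rm rad}(\lambda,Q)$ be the infimum of $\sum_i\F_{\lambda,Q}(\Omega_i)$ over finite families of discs and centered annuli of total area $\pi$. Moving the pieces apart gives $I\le I_{\rm rad}$, and Theorem \ref{main} gives equality for $\lambda\le\lambda_0$. For general $\lambda$ the answer depends on $\alpha$.

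\begin{theorem}\label{near2}
There is $\alpha_0<2$ such that, for $\alpha\in[\alpha_0,2)$ and all $\lambda,Q>0$, we have $I=I_{\rm rad}$ and every minimizer of \eqref{pb} is a disc or a centered annulus. Moreover, for every $\lambda\le\bar\lambda$ there is $Q_c(\lambda)\in(0,\infty)$ such that minimizers exist if and only if $Q\le Q_c(\lambda)$, and they are centered annuli.
\end{theorem}

\begin{theorem}\label{near0}
There are $\alpha_1,\lambda_*>0$ such that for every $\alpha\in(0,\alpha_1)$ there is $Q>0$ with $I(\lambda_*,Q)<I_{\rm rad}(\lambda_*,Q)$.
\end{theorem}

Thus some restriction on $\lambda$ or $\alpha$ is necessary. Our constants $\lambda_0$, $\alpha_0$, $\alpha_1$ are not explicit, and we do not know whether $\lambda_0=\bar\lambda$ is admissible for every $\alpha$. Theorem \ref{near0} is proved with a long stadium as competitor. It does not assert that the infimum is attained.

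In \cite{GNR} the two boundary curves of a competitor are treated separately, which ignores the small area between them. We instead write the Riesz kernel as a superposition of Yukawa kernels, and bound each Yukawa energy from below with a test function built from the distances to the boundary curves. This is the method of interior parallels of Payne and Weinberger \cite{PW}, in the form given by Hersch \cite{He} for doubly connected membranes. See \cite{KL} for its use in exterior domains and \cite{ABG} for recent developments. Hersch's comparison requires a compatibility condition between the area and the two boundary lengths. The main point in the proof of Theorem \ref{main} is that, for thin sets, the bending energy pays for any failure of this condition.

\subsection*{Outline and notation}
Section \ref{s2} contains the lower bounds for $V_\alpha$. In Section \ref{s3} we solve the problem among unions of thin annuli. Theorem \ref{main} is proved in Section \ref{s4}, and Theorems \ref{near2} and \ref{near0} in Section \ref{s5}.

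We write $V=V_\alpha$. After a dilation by $\lambda^{1/2}$, problem \eqref{pb} becomes the minimization of
\begin{equation}\label{resc}
 \F=P+W+qV\quad\text{in }\M(m),\qquad m=\pi\lambda,\quad q=Q\lambda^{-\frac{3+\alpha}2}.
\end{equation}
We denote by $A(m,R)$ the centered annulus of area $m$ with radii $R_\pm=R\pm h/2$. Its thickness and aspect ratio are
\[
 h=\frac m{2\pi R},\qquad \eps=\frac hR=\frac m{2\pi R^2}.
\]
We also set
\begin{gather*}
 C_\alpha=\frac{\Gamma(\frac{1-\alpha}2)}{\sqrt\pi\,\Gamma(1-\frac\alpha2)},\quad b_\alpha=\frac{4\pi^2C_\alpha}{\alpha(1+\alpha)},\quad a_\alpha=\frac{4\pi^2c_\alpha}{\alpha-1}\quad(\alpha\ne1),\\
 c_\alpha=\frac{\Gamma(\alpha)}{\Gamma(\frac\alpha2)^2}.
\end{gather*}
The constants $c,C$ and those implicit in $\les$, $\ges$, $\sim$ depend only on $\alpha$. In Section \ref{s5} they are universal.

\section{Lower bounds for the Riesz interaction energy}\label{s2}

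\subsection{Parallel curves}
Let $G_r(x)=\frac1{2\pi}K_0(r|x|)$ be the fundamental solution of $-\Delta+r^2$ in $\R^2$, and let
\[
 Y_r(E)=\int_{E\times E}G_r(x-y)=\max_{u\in H^1(\R^2)}\Big\{2\int_Eu-\int_{\R^2}\big(|\nabla u|^2+r^2u^2\big)\Big\}.
\]
The maximum is attained at $G_r*\chi_E$. Since $\int_0^\infty K_0(s)s^{1-\alpha}ds=2^{-\alpha}\Gamma(1-\frac\alpha2)^2$, we have
\begin{equation}\label{sub}
 V(E)=\frac{2^{1+\alpha}\pi}{\Gamma(1-\frac\alpha2)^2}\int_0^\infty Y_r(E)\,r^{1-\alpha}\,dr.
\end{equation}

Throughout this section $E\in\M(m)$ is connected, with outer boundary $\Gamma_0$ and $k\ge0$ holes bounded by $\Gamma_1,\dots,\Gamma_k$. Let $L_i$ be the length of $\Gamma_i$, and let $d_i$ be the signed distance to $\Gamma_i$, positive on the side of $E$. For smooth curves, the inequalities of Sz.-Nagy \cite{Na,Ha} (see also \cite[Lemma 3.4]{ABG}) state that for almost every $t\in\R$
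\begin{equation}\label{nagy}
 \mathcal H^1(\{d_0=t\})\le(L_0-2\pi t)_+,\qquad \mathcal H^1(\{d_i=t\})\le(L_i+2\pi t)_+\quad(i\ge1).
\end{equation}

\begin{lemma}\label{par}
Let $0<M\le r^{-2}$ and $\Pi(s)=2s-r^2s^2$. Let $\phi_0,\dots,\phi_k:\R\to[0,M]$ be non-decreasing Lipschitz functions, equal to $M$ for large $t$, with $\phi_0$ and $\phi_0'$ decaying exponentially at $-\infty$. Set
\[
 \omega_i=\phi_i'^2+r^2\phi_i^2\ \text{ on }(-\infty,0),\qquad \omega_i=\phi_i'^2+\Pi(M)-\Pi(\phi_i)\ \text{ on }(0,\infty).
\]
Then
\[
 Y_r(E)\ge\Pi(M)m-\int_\R\omega_0(t)(L_0-2\pi t)_+dt-\sum_{i=1}^k\int_\R\omega_i(t)(L_i+2\pi t)_+dt.
\]
\end{lemma}

\begin{proof}
By approximation in $C^1$ we may assume that the curves are smooth. Let $u=\min_i\phi_i(d_i)$. Since $\Pi$ increases on $[0,M]$, we have $\omega_i\ge\phi_i'^2$. We claim that almost everywhere
\[
 |\nabla u|^2+r^2u^2-2u\chi_E+\Pi(M)\chi_E\le\sum_i\omega_i(d_i).
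\]
In $E$ the left-hand side equals $\omega_j(d_j)$, where $j$ realizes the minimum. Outside $\overline E$ some $d_j$ is negative, and we use $u\le\phi_j(d_j)$ and $|\nabla u|^2\le\sum_i\phi_i'(d_i)^2$. The lemma follows by integration, the coarea formula and \eqref{nagy}.
\end{proof}

\subsection{Comparison with a strip}
Our first bound holds for any number of holes.

\begin{lemma}\label{strip}
Let $R>0$ and $h=m/(2\pi R)$ satisfy $h\le R$ and $4\pi R\ge P(E)+\pi kh$. Then
\[
 V(E)\ge\begin{cases} b_\alpha Rh^{1+\alpha}-Ch^2R^\alpha&\text{if }\alpha<1,\\ 4\pi Rh^2\log(R/h)-Ch^2R&\text{if }\alpha=1,\\ (2\pi)^\alpha h^2R^\alpha&\text{if }\alpha>1.\end{cases}
\]
\end{lemma}

\begin{proof}
For $\alpha>1$ it suffices to use $\operatorname{diam}E\le2\pi R$.

For $\alpha\le1$ we apply Lemma \ref{par} with all profiles equal to
\[
 \phi(t)=\frac1{2r}\int_0^he^{-r|t-s|}ds\quad\text{for }t\le h/2,
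\]
extended by $M=\phi(h/2)$. This is half of the potential of a strip of width $h$. The energy of the strip per unit length is
\[
 S_r=\frac1{2r}\int_0^h\!\!\int_0^he^{-r|t-s|}\,ds\,dt=\Pi(M)h-2\int_\R\omega.
\]
The weights in Lemma \ref{par} add up to at most $4\pi R$ on $(0,h/2)$, and to at most $4\pi R+2\pi|t|$ on $(-\infty,0)$. For $t<0$ we have $\omega=2r^2\phi(0)^2e^{2rt}$, and $\phi(0)\le h/(2r)$. Hence
\[
 Y_r(E)\ge2\pi RS_r-\frac{\pi h^2}{4r^2}.
\]
We insert this in \eqref{sub} for $r>1/R$, and use $Y_r\ge0$ for $r<1/R$. The last term contributes $O(h^2R^\alpha)$.

If $\alpha<1$, the contribution of $2\pi RS_r$ over all $r>0$ is
\[
 2\pi R\int_0^h\!\!\int_0^h\!\!\int_\R\big((t-s)^2+y^2\big)^{\frac{\alpha-2}2}dy\,ds\,dt=b_\alpha Rh^{1+\alpha}.
\]
The range $r<1/R$ accounts for $O(h^2R^\alpha)$ of this, because $S_r\le h^2/(2r)$. If $\alpha=1$, the constant in \eqref{sub} is $4$, and we use $S_r\ge h^2(1-rh)/(2r)$ for $1/R<r<1/h$.
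\end{proof}

\subsection{Comparison with an annulus}
Let $A$ be a centered annulus of area $m$ with radii $R_\pm$, and let $\phi(\rho)$ be the radial profile of $G_r*\chi_A$. We have $0<\phi<r^{-2}$ and
\begin{equation}\label{ode}
 (\rho\phi')'=\rho\,(r^2\phi-\chi_A).
\end{equation}
The right-hand side is negative in $A$ and positive outside, and $\rho\phi'$ vanishes at $0$ and at $\infty$. Thus $\phi$ increases up to some $\rho_*\in(R_-,R_+)$ and then decreases.

Put $M=\phi(\rho_*)$ and extend $\phi$ by $\phi(0)$ for $\rho<0$. Let $\omega=\phi'^2+\Pi(M)-\Pi(\phi)$ on $(R_-,R_+)$ and $\omega=\phi'^2+r^2\phi^2$ elsewhere. Suppose that $k\le1$. We apply Lemma \ref{par} with
\[
 \phi_0(t)=\phi(\max\{R_+-t,\rho_*\}),\qquad \phi_1(t)=\phi(\min\{R_-+t,\rho_*\}).
\]
Writing $L_0=2\pi(R_++\xi_0)$ and $L_1=2\pi(R_-+\xi_1)$, with $L_1=0$ if $k=0$, we get
\begin{equation}\label{hersch}
 Y_r(E)\ge\Pi(M)m-2\pi\int_{\rho_*}^\infty\omega\,(\rho+\xi_0)_+\,d\rho-2\pi\int_{-\infty}^{\rho_*}\omega\,(\rho+\xi_1)_+\,d\rho.
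\end{equation}
For $\xi_0=\xi_1=0$ the right-hand side is $Y_r(A)$. This proves the following analogue of Hersch's theorem.

\begin{lemma}\label{mono}
If $k\le1$, $|E|=|A|$, $L_0\le2\pi R_+$ and $L_1\le2\pi R_-$, then $V(E)\ge V(A)$.
\end{lemma}

For a thin annulus we need to know the cost of transferring length from one curve to the other. The estimate below is better than the obvious one by a factor $1/r$, which is essential when $\alpha\le1$.

\begin{proposition}\label{mis}
Let $\eps\le\frac14$ and $A=A(2\pi\eps,1)$. Assume that $k=1$, $|E|=|A|$, $L_0=2\pi(R_++\xi)$ and $L_1=2\pi(R_--\xi)$, with $|\xi|\le\frac14$. Then for all $r>0$
\[
 Y_r(E)\ge Y_r(A)-C|\xi|\eps^2\min\{1,r^{-2}\}.
\]
In particular $V(E)\ge V(A)-C\eps^2|\xi|$.
\end{proposition}

\begin{proof}
\step1 Set $X_+=\int_{\rho_*}^\infty\omega$ and $X_-=\int_0^{\rho_*}\omega$. The functions $(\rho-\xi)_+$ and $(\rho-\xi)\chi_{\{\rho>0\}}$ differ by at most $|\xi|$, and only where $|\rho|\le|\xi|$. Hence \eqref{hersch} gives
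\begin{equation}\label{X0}
 Y_r(E)\ge Y_r(A)-2\pi\xi(X_+-X_-)-4\pi\xi^2\max_{\rho\le1/4}\omega.
\end{equation}
By \eqref{ode}, the function $H=2\phi'^2-\omega$ satisfies $H'=-2\phi'^2/\rho$ away from $R_\pm$. Moreover $H(\rho_*)=0$ and $H(0)=-r^2\phi(0)^2$. Integrating the derivative of $(\rho-R_+)H$ over $(\rho_*,\infty)$, and that of $(\rho-R_-)H$ over $(0,\rho_*)$, we find
\begin{equation}\label{X1}
 X_+=2R_+\int_{\rho_*}^\infty\frac{\phi'^2}\rho,\qquad X_-=2R_-\int_0^{\rho_*}\frac{\phi'^2}\rho+R_-r^2\phi(0)^2.
\end{equation}

\step2 We have $r^2\int_0^\infty\rho\phi=\int_0^\infty\rho\chi_A=\eps$. Together with \eqref{ode} this yields
\begin{equation}\label{phib}
 |\rho\phi'|\le\eps\ \text{ for }\rho>0,\qquad \phi\le\eps K_0(r/4),\quad 0\le\phi'\le r^2\rho\phi\ \text{ for }0<\rho\le\tfrac12,
\end{equation}
where the bound on $\phi$ comes directly from its definition. Therefore $\max_{\rho\le1/4}\omega$, $r^2\phi(0)^2$ and $\int_0^{1/2}\phi'^2/\rho$ are all $O(\eps^2\min\{1,r^{-2}\})$. Also $X_\pm\les\eps^2$, which settles the case $r\le1$.

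\step3 Let $r\ge1$. Since $\int|\nabla(G_r*\chi_A)|^2\le Y_r(A)\le2\pi\eps/r^2$ and $R_\pm=1\pm\eps/2$, we get from \eqref{X1}
\begin{equation}\label{X2}
 X_+-X_-=-2\int_{1/2}^\infty\phi'|\phi'|\frac{d\rho}\rho+O(\eps^2r^{-2}).
\end{equation}
We compare $\phi$ with the potential of a strip, $\psi(\rho)=\frac1{2r}\int_{R_-}^{R_+}e^{-r|\rho-s|}ds$. It satisfies
\begin{gather*}
 \|\psi'\|_{L^2(\R)}+r\|\psi\|_{L^2(\R)}\les\eps r^{-1/2},\qquad \int_\R\psi'^2\le\eps r^{-2},\\
 |\psi'(\rho)|\le\eps e^{-r\operatorname{dist}(\rho,[R_-,R_+])}.
\end{gather*}
Let $\eta$ be a smooth cut-off with $\eta=0$ for $\rho\le\frac14$ and $\eta=1$ for $\rho\ge\frac12$. As radial functions in the plane,
\[
 (-\Delta+r^2)(\phi-\eta\psi)=2\eta'\psi'+\eta''\psi+(\eta\psi)'/\rho,
\]
and the right-hand side has $L^2(\R^2)$ norm $O(\eps r^{-1/2})$. Testing with $\phi-\eta\psi$ gives $\|\phi'-\psi'\|_{L^2(1/2,\infty)}\les\eps r^{-3/2}$. We may thus replace $\phi'$ by $\psi'$ in \eqref{X2}. Finally, $\psi'$ is odd about $\rho=1$, so that
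\[
 \Big|\int_{1/2}^\infty\psi'|\psi'|\frac{d\rho}\rho\Big|\les\int_\R|\rho-1|\,\psi'^2\le\eps\int_\R\psi'^2+\int_\R\operatorname{dist}(\rho,[R_-,R_+])\,\psi'^2\les\eps^2r^{-2}.
\]
Inserting this in \eqref{X0} proves the first claim. The second follows from \eqref{sub}.
\end{proof}

\section{Minimization in the class of annuli}\label{s3}

\subsection{The energy of a thin annulus}
By scaling, $V(A(m,R))=R^{2+\alpha}g(\eps)$ for some function $g$.

\begin{lemma}\label{exp}
There are functions $g_1,g_2$, analytic near $0$, such that for small $\eps$
\[
 g(\eps)=\begin{cases}\eps^{1+\alpha}g_1(\eps^2)+\eps^2g_2(\eps^2),\quad g_1(0)=b_\alpha,\ g_2(0)=a_\alpha,&\text{if }\alpha\ne1,\\ \eps^2\log(1/\eps)\,g_1(\eps^2)+\eps^2g_2(\eps^2),\quad g_1(0)=4\pi,&\text{if }\alpha=1.\end{cases}
\]
\end{lemma}

\begin{proof}
Integrating first over the angles, we have
\begin{equation}\label{hyp}
 V(A)=4\pi^2\int_{R_-}^{R_+}\!\!\int_{R_-}^{R_+}\rho\sigma(\rho+\sigma)^{\alpha-2}\,{}_2F_1\big(1-\tfrac\alpha2,\tfrac12;1;1-z\big)\,d\rho\,d\sigma,
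\end{equation}
where $z=(\rho-\sigma)^2/(\rho+\sigma)^2$. By the connection formulas \cite[15.3.6, 15.3.10]{AS}, for $\alpha\neq1$ the hypergeometric factor equals
\[
 C_\alpha z^{\frac{\alpha-1}2}f_1(z)+2^{2-\alpha}\frac{c_\alpha}{\alpha-1}f_2(z),
\]
with $f_j$ analytic near $0$ and $f_j(0)=1$. For $\alpha=1$ it equals $\frac1\pi\log(1/z)f_1(z)+f_2(z)$, with $f_j$ analytic and $f_1(0)=1$.

Now take $R=1$, $\rho=1+\eps s$ and $\sigma=1+\eps t$, with $|s|,|t|<\frac12$. After factoring out $\eps^{1+\alpha}$, $\eps^2$ or $\eps^2\log(1/\eps)$, each resulting integral is analytic in $\eps$. It is even, as one sees by changing the signs of $\eps$, $s$ and $t$. Setting $\eps=0$ gives the stated constants.
\end{proof}

We write $V(m,R)=V(A(m,R))$ and
\[
 \Phi(m,R)=\F(A(m,R))=4\pi R+\frac{4\pi}{R(1-\eps^2/4)}+qV(m,R).
\]
With $D=\eps\frac d{d\eps}$, the operators $m\partial_m$ and $R\partial_R$ act on $V$ by applying $D$ and $2+\alpha-2D$ to $g$. Hence, as $\eps\to0$,
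\begin{equation}\label{der}
\begin{aligned}
 RV_R&=-(\min\{\alpha,2-\alpha\}+o(1))\,V,\\
 mV_m+RV_R-V&=(c_\alpha+o(1))\,m^2R^{\alpha-2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{conv}
There is $\eps_0>0$ such that, whenever $\eps\le\eps_0$ and $q\ge0$, the Hessian of $\Phi$ is positive definite, and $\Phi_R<0$ if in addition $R\le1$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{der}. For the first we evaluate Hessians in the direction $(mx,Ry)$ and put $z=x-y$. The bending term gives
\[
 \frac{4\pi}R\Big[2y^2+\frac{\eps^2}4(2x^2-20xy+30y^2)+O(\eps^4)(x^2+y^2)\Big],
\]
which is positive definite for small $\eps$. For $\alpha\ne1$, the Hessian of $V$ divided by $R^{2+\alpha}$ is
\[
 \alpha(1+\alpha)b_\alpha\eps^{1+\alpha}z^2+a_\alpha\eps^2\big[2z^2+4(\alpha-1)yz+\alpha(\alpha-1)y^2\big]+o(\eps^2)(y^2+z^2).
\]
If $\alpha>1$, then $a_\alpha>0$, the bracket is positive definite, and the first term is $o(\eps^2)z^2$. If $\alpha<1$, then $b_\alpha>0$, $a_\alpha\alpha(\alpha-1)>0$, and the first term absorbs the remaining terms involving $z$. For $\alpha=1$ we obtain instead
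\[
 4\pi\eps^2\big[2\log(1/\eps)z^2+y^2+O(|yz|+z^2)+o(1)y^2\big],
\]
which is again positive definite.
\end{proof}

For $m\le2\pi\eps_0$ we define
\[
 e(m)=\min\{\Phi(m,R):\ \eps\le\eps_0\}.
\]
By Lemma \ref{conv} the minimum is attained at a unique $R(m)>1$, which depends smoothly on $m$ and $q$. Since $\Phi$ is strictly convex on $(0,2\pi\eps_0]\times[1,\infty)$, the function $e$ is strictly convex. By Jensen's inequality and $e\ge8\pi$,
\[
 \bar e(m):=\inf\Big\{\sum_ie(m_i):\ \sum_im_i=m\Big\}=\min_{N\in\mathbb N}Ne(m/N).
\]
The function $N\mapsto Ne(m/N)$ is convex on $[1,\infty)$. Therefore
\begin{equation}\label{crit}
 \bar e(m)=e(m)\quad\Longleftrightarrow\quad \Delta(q):=e(m)-2e(m/2)\le0.
\end{equation}

\subsection{The critical charge}
Let $J_\alpha=\int_{1/2}^1\theta^{\alpha-2}d\theta$. For $\alpha>1$ let $f(s)=\min_{R>0}(R+R^{-1}+sR^{\alpha-2})$. We will see that the equation $f(s)=2f(s/4)$ has exactly one solution $s_\alpha>0$. We set
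\begin{equation}\label{K}
 K_\alpha=\begin{cases}
 \Big(\dfrac{12}{\pi c_\alpha J_\alpha}\Big)^{\frac{1+\alpha}{2\alpha}}\Big(\dfrac{\alpha b_\alpha}{2^{3+\alpha}\pi}\Big)^{\frac{1-\alpha}{2\alpha}}&\text{if }\alpha<1,\\[8pt]
 12/\log2&\text{if }\alpha=1,\\[2pt]
 \dfrac{4(\alpha-1)s_\alpha}{\pi c_\alpha}&\text{if }\alpha>1.\end{cases}
\end{equation}

\begin{proposition}\label{thr}
For every small $m$ there is $q_c(m)>0$ such that $\Delta<0$ on $[0,q_c)$ and $\Delta>0$ on $(q_c,\infty)$. The function $Q_c(\lambda)=\lambda^{\frac{3+\alpha}2}q_c(\pi\lambda)$ satisfies \eqref{asym}.
\end{proposition}

\begin{proof}
\step1 Let $t\in[m/2,m]$ and $\psi(t)=e(t)/t$, so that $\Delta=m\int_{m/2}^m\psi'$. At $R=R(t)$, the equation $\Phi_R=0$ and \eqref{der} give
\begin{align}
 4\pi\big(1-(1+o(1))R^{-2}\big)&=-qV_R=(\min\{\alpha,2-\alpha\}+o(1))\,qV/R,\label{st}\\
 t^2\psi'(t)&=(c_\alpha+o(1))\,qt^2R^{\alpha-2}-(8\pi+o(1))/R.\label{psi}
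\end{align}
Here $o(1)\to0$ as $m\to0$, uniformly in $t$ and $q$. In particular $\Delta(0)<0$.

If $m$ is fixed and $q\to\infty$, then \eqref{st} forces $R(t)\to\infty$ and $qV\sim R$. Since $V\les m^{1+\alpha/2}$, we get $qR^{\alpha-1}\to\infty$. By \eqref{psi}, $\Delta(q)>0$ for large $q$.

It therefore suffices to take any sequence $m\to0$ with zeros $q$ of $\Delta$, and to show that along a subsequence $\Delta'(q)>0$ and \eqref{asym} holds. Note that
\[
 \Delta'(q)=V(m,R(m))-2V(m/2,R(m/2)).
\]
Since $\Delta(q)=0$, there is $t_0\in(m/2,m)$ with $\psi'(t_0)=0$. Writing $R_0=R(t_0)$, we have
\begin{equation}\label{t0}
 qm^2R_0^{\alpha-1}\sim1.
\end{equation}

\step2 Let $\alpha>1$. By \eqref{t0} we may assume that $\frac{c_\alpha qm^2}{4\pi(\alpha-1)}\to s<\infty$. By Lemma \ref{exp}, $e(m)\to4\pi f(s)$ and $e(m/2)\to4\pi f(s/4)$. The radii $R(m)$ and $R(m/2)$ converge to the minimizers $R_1\ge R_2$ in the definitions of $f(s)$ and $f(s/4)$. Thus $f(s)=2f(s/4)$, and in particular $s>0$.

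Put $v_1=sR_1^{\alpha-2}$ and $v_2=\frac s4R_2^{\alpha-2}$. Stationarity gives $f(s)=(3-\alpha)v_1+2/R_1$ and $f(s/4)=(3-\alpha)v_2+2/R_2$. Hence at every root
\[
 s\frac d{ds}\big(f(s)-2f(s/4)\big)=v_1-2v_2=\frac1{3-\alpha}\Big(\frac4{R_2}-\frac2{R_1}\Big)>0.
\]
So the root is unique, and $q\Delta'(q)\to4\pi(v_1-2v_2)>0$. Since $qm^2=\pi^2Q\lambda^{\frac{1-\alpha}2}$, we obtain \eqref{asym}.

\step3 Let $\alpha\le1$. Now $g(\eps)/\eps^2\to\infty$, so \eqref{t0} implies $R_0\,qV(t_0,R_0)\to\infty$. By \eqref{st}, $R_0\to\infty$ and $-qV_R(t_0,R_0)\to4\pi$. By Lemma \ref{exp} and \eqref{der},
\[
 \Phi_R(\theta t_0,\theta'R_0)\to4\pi\big(1-(\theta/\theta')^{1+\alpha}\big)
\]
locally uniformly in $\theta,\theta'>0$. As $\Phi_R$ increases in its second argument, it follows that $R(t)=(1+o(1))Rt/m$ on $[m/2,m]$, where now $R=R(m)\to\infty$. Integrating \eqref{psi} and using $\Delta(q)=0$ yields
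\begin{equation}\label{l1}
 c_\alpha J_\alpha\,qm^2R^{\alpha-1}\to12\pi.
\end{equation}
For $\alpha=1$ this is \eqref{asym}. For $\alpha<1$, \eqref{st} gives in addition $\alpha b_\alpha q(m/2\pi R)^{1+\alpha}\to4\pi$, and eliminating $R$ gives \eqref{asym}.

To find the sign of $\Delta'$ we differentiate $\F$ along dilations of the optimal annulus of area $t$. This gives $2te'=P-W+(2+\alpha)qV$, that is,
\[
 (1+\alpha)qV=e(t)+2Z(t),\qquad Z(t)=t^2\psi'(t)+W.
\]
By \eqref{psi} and \eqref{l1}, $RZ(\theta m)\to12\pi\theta^\alpha/J_\alpha-4\pi/\theta$. Since $\Delta(q)=0$ and $(1-\alpha)J_\alpha=2^{1-\alpha}-1$, we conclude that
\[
 \tfrac12(1+\alpha)R\,q\Delta'(q)=R\big(Z(m)-2Z(m/2)\big)\to12\pi\alpha>0.\qedhere
\]
\end{proof}

\section{Minimality of annuli and non-existence}\label{s4}

\subsection{Sets of low energy}
We first show that a connected set which competes with unions of annuli has bounded curvature at its own scale, whatever the charge.

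\begin{lemma}\label{apriori}
Let $m$ be small and $q>0$. If $E\in\M(m)$ is connected and $\F(E)\le\bar e(m)$, then
\[
 P(E)\ges1,\qquad P(E)W(E)\les1,\qquad qm^2P(E)^{\alpha-1}\les1.
\]
\end{lemma}

\begin{proof}
Let $k$ be the number of holes, $P=P(E)$ and $\tilde P=\max\{P,4\pi\}$. Define $R\ge1$ by $4\pi R=\tilde P+2\pi km/\tilde P$. Then Lemma \ref{strip} applies, and $h/R\le m/2\pi$.

We compare $E$ with $N$ copies of $A(m/N,R/N)$, which have thickness $h$ and total perimeter $4\pi R$. For fixed $N$ and $m\to0$, Lemma \ref{exp} gives
\[
 NV(m/N,R/N)=\begin{cases}b_\alpha Rh^{1+\alpha}+(a_\alpha N^{1-\alpha}+o(1))h^2R^\alpha&\text{if }\alpha\ne1,\\ 4\pi Rh^2\log(R/Nh)+(g_2(0)+o(1))h^2R&\text{if }\alpha=1.\end{cases}
\]
Recall that $a_\alpha<0$ for $\alpha<1$, and that $Rh^{1+\alpha}=o(h^2R^\alpha)$ for $\alpha>1$. In all cases we can fix $N=N(\alpha)$ so large that, for small $m$,
\[
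 V(E)\ge NV(m/N,R/N)+h^2R^\alpha.
\]
The inequality $\F(E)\le N\Phi(m/N,R/N)$ now implies
\[
 W(E)+qh^2R^\alpha\le4\pi R-P+C/R\les(1+k)/\tilde P.
\]
On the other hand, by the Cauchy--Schwarz inequality, $W(E)\ge\sum_i4\pi^2/L_i\ge4\pi^2(k+1)^2/P$. Hence $k\les1$ and $P\sim\tilde P\sim R$, and the three estimates follow.
\end{proof}

The next lemma identifies the topology of such sets.

\begin{lemma}\label{top}
Let $E_n\in\M(|E_n|)$ be connected, with $P(E_n)=4\pi$, $\sup_nW(E_n)<\infty$ and $|E_n|\to0$. Then for large $n$ the set $E_n$ has exactly one hole, and the lengths of both boundary curves tend to $2\pi$.
\end{lemma}

\begin{proof}
We may argue along subsequences. The boundary curves have lengths bounded below, so their number is bounded. After translations, their constant speed parametrizations converge in $C^1$ to regular closed curves. Let $\Sigma$ be the union of the limit curves.

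Two branches of these curves cannot meet transversally, since otherwise $\partial E_n$ would intersect itself for large $n$. Identifying $\R^2$ with $\mathbb C$, the square $\tau^2$ of the unit tangent is therefore a well-defined function on $\Sigma$. It is continuous, by compactness of the parameter circles.

Fix a small $\eta>0$. By extension, mollification and normalization there is a smooth map $z$ from a neighborhood of $\Sigma$ to $S^1$ with $|z-\tau^2|<\eta$ on $\Sigma$. Every point of $E_n$ is within distance $|E_n|^{1/2}$ of $\partial E_n$. So for large $n$ the map $z$ is defined on $\overline{E_n}$, and $|z-\tau_n^2|<2\eta$ on $\partial E_n$, where $\tau_n$ is the positively oriented tangent.

The degrees of $z$ along the boundary curves add up to zero. By the theorem of turning tangents they equal $2$ for the outer curve and $-2$ for each hole. Thus there is exactly one hole.

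Since these degrees are even, $z$ has a smooth square root $\zeta$ on $\overline{E_n}$, with gradient bounded independently of $n$. On each boundary curve, $\zeta$ is within $2\eta$ of $\tau_n$ or of $-\tau_n$. By Stokes' theorem $\int_{\partial E_n}\zeta\cdot\tau_n\to0$. The two signs are therefore opposite, and $|L_0-L_1|\le8\pi\eta+o(1)$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Rigidity}
We can now prove the main estimate.

\begin{proposition}\label{rigid}
There is $m_0(\alpha)>0$ such that for $m\le m_0$ and every $q>0$, any connected $E\in\M(m)$ with $\F(E)\le\bar e(m)$ is a translate of $A(m,R(m))$.
\end{proposition}

\begin{proof}
Suppose that the statement fails along a sequence with $m\to0$. We omit the index of the sequence.

\step1 Let $R=P(E)/4\pi$. By Lemma \ref{apriori}, $R\ges1$, so that $\eps=m/(2\pi R^2)\to0$ and
\[
 \F(E)\le\bar e(m)\le e(m)\le\Phi(m,R).
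\]
If $E$ is a translate of $A(m,R)$, these are equalities and $R=R(m)$. It is thus enough to show that $E$ is such a translate along a subsequence.

We dilate $E$ by $1/R$ without renaming it, and put $A=A(2\pi\eps,1)$ and $\hat q=qR^{3+\alpha}$. By Lemma \ref{apriori},
\begin{equation}\label{cmp}
 W(E)+\hat qV(E)\le W(A)+\hat qV(A),\qquad W(E)\les1,\qquad \hat q\eps^2\les1.
\end{equation}
Let $R_0=1+\eps/2$ and $R_1=1-\eps/2$. By Lemma \ref{top}, $E$ has one hole, and $\Gamma_j$ has length $2\pi\ell_j$, where $\ell_0=R_0+\xi$, $\ell_1=R_1-\xi$ and $\xi\to0$.

\step2 Parametrize $\Gamma_j$ counterclockwise and with constant speed by $\gamma_j(\theta)=\sum_nc_{j,n}e^{in\theta}$. We choose the origin of $\theta$ so that $c_{j,1}\ge0$, and we translate $E$ so that $c_{0,0}=0$. Let $F_j$ be the interior of $\Gamma_j$. Parseval's identity and $\gamma_j''-i\gamma_j'=i(\kappa\ell_j-1)\gamma_j'$ give $\ell_j^2=\sum_nn^2|c_{j,n}|^2$ and
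\begin{align*}
 \delta_j&:=\pi\ell_j^2-|F_j|=\pi\sum_nn(n-1)|c_{j,n}|^2,\\
 D_j&:=W(F_j)-\frac{2\pi}{\ell_j}=\frac{2\pi}{\ell_j^3}\sum_nn^2(n-1)^2|c_{j,n}|^2.
\end{align*}
Set $\mathcal D=D_0+D_1$. The area constraint reads
\begin{equation}\label{area}
 4\pi\xi=\delta_0-\delta_1,
\end{equation}
so that $|\xi|\les\mathcal D$. Consequently
\[
 W(E)-W(A)=\mathcal D+\frac{4\pi}{1-(\xi+\eps/2)^2}-\frac{4\pi}{1-\eps^2/4}\ge\mathcal D-C\eps|\xi|\ge\frac{\mathcal D}2.
\]
From \eqref{cmp} and Proposition \ref{mis} we infer that
\begin{equation}\label{key}
 V(E)\le V(A)\qquad\text{and}\qquad\mathcal D\les|\xi|.
\end{equation}

In particular $\mathcal D\to0$, so both curves approach circles of radius one. As $F_1\subset F_0$, also $c_{1,0}\to0$. Let $\sigma^2=\mathcal D+|c_{1,0}|^2$. If $\sigma=0$, then $E=A$. We assume $\sigma>0$ and derive a contradiction.

We have $\xi=O(\sigma^2)$ and $c_{j,1}=R_j+O(\sigma^2)$. Therefore $\gamma_j=R_je^{i\theta}+\sigma u_j$, with $u_j$ bounded in $H^2$. Along a subsequence $u_j\to U_j$ in $C^1$. The Fourier coefficient of $U_j$ of index $1$ vanishes. Linearizing $|\gamma_j'|=\ell_j$ gives
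\begin{equation}\label{speed}
 \operatorname{Im}(e^{-i\theta}U_j')=0.
\end{equation}

\step3 We show that $U_0=U_1$. Let $f_j=\chi_{F_j}-\chi_{B_{R_j}}$ and $f=f_0-f_1=\chi_E-\chi_A$. The function $f_j$ is supported in $\{||x|-R_j|\le C\sigma\}$, and $\int f_j=O(\sigma^2)$. For $r\in[1,2]$, by \eqref{phib}, the radial potential $\phi=G_r*\chi_A$ and its gradient are $O(\eps)$ on this set. Hence $|\int\phi f_j|\les\eps\sigma^2$, and
\[
 Y_r(E)-Y_r(A)=2\int\phi f+\int f\,(G_r*f)\ge c\|f\|_{H^{-1}}^2-C\eps\sigma^2.
\]
We use this in \eqref{sub} for $r\in[1,2]$, and Proposition \ref{mis} for all other $r$. Since $V(E)\le V(A)$, we obtain $\|f\|^2_{H^{-1}}\les\eps\sigma^2$. Thus $f/\sigma\to0$ in the sense of distributions.

On the other hand, Green's formula shows that for smooth $\zeta$
\[
 \frac1\sigma\int\zeta f_j\to\int_0^{2\pi}\zeta(e^{i\theta})\operatorname{Re}(e^{-i\theta}U_j)\,d\theta.
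\]
So $w=e^{-i\theta}(U_0-U_1)$ has $\operatorname{Re}w=0$. By \eqref{speed}, $\operatorname{Im}w'=-\operatorname{Re}w=0$. Since $w$ has mean zero, $w=0$.

\step4 The functions $U_0$ and $U_1$ have the same mean, so $c_{1,0}/\sigma\to0$ and $\mathcal D/\sigma^2\to1$. By convergence in $H^1$, the quotients $\delta_0/\sigma^2$ and $\delta_1/\sigma^2$ have the same limit. Then \eqref{area} gives $\xi/\sigma^2\to0$, which contradicts \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the normalization \eqref{resc}, with $m$ small. By Proposition \ref{rigid}, every connected set of area $m'\le m$ has energy at least $\bar e(m')$. If $E\in\M(m)$ has several components $E_i$, their interaction is positive, and so
\[
 \F(E)>\sum_i\F(E_i)\ge\sum_i\bar e(|E_i|)\ge\bar e(m).
\]
Conversely, $\bar e(m)$ is the limit of the energies of $N$ congruent annuli moving apart. Hence $\inf_{\M(m)}\F=\bar e(m)$. The only possible minimizer is $A(m,R(m))$, and it is one exactly when $e(m)=\bar e(m)$. We conclude by \eqref{crit} and Proposition \ref{thr}.
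\end{proof}

\section{Arbitrary weight of the perimeter}\label{s5}

\subsection{Exponents close to two}
We will use the inequality of \cite{BH,FKN}: a Jordan curve enclosing area $\pi s^2$ has elastica energy at least $2\pi/s$. Let $p=2-\alpha\le\frac12$.

\begin{lemma}\label{flatk}
Let $\Omega$ be a disc or a centered annulus of area $m$ and outer radius $R_+$. Then $V(\Omega)\le(1+Cp)m^2R_+^{-p}$. At fixed $m$, moreover,
\[
 \Big|\frac{dV(\Omega)}{d(R_+^2)}\Big|\les p\,m^2R_+^{-2-p}.
\]
\end{lemma}

\begin{proof}
Let $|x|=\rho$ and $|y|=\sigma$, and let $\theta$ be the angle between $x$ and $y$. Then
\[
 |x-y|^2=(\rho-\sigma)^2+4\rho\sigma\sin^2(\theta/2)\ge4\rho\sigma\sin^2(\theta/2).
\]
The mean of $|2\sin(\theta/2)|^{-p}$ is $1+O(p)$. For $0<\beta<2$ the mean of $|x|^{-\beta}$ over $\Omega$ is at most its mean over $B_{R_+}$, which is $R_+^{-\beta}/(1-\beta/2)$. With $\beta=p/2$ this gives the first bound.

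The radial flow which increases $|x|^2$ at unit rate preserves area. Along it, the derivative of $|x-y|^2$ is
\[
 \frac{4\rho\sigma\sin^2(\theta/2)-(\rho-\sigma)^2\cos\theta}{\rho\sigma},
\]
whose modulus is at most $|x-y|^2/(\rho\sigma)$. The derivative of $V$ is thus bounded by $\frac p2\int_{\Omega\times\Omega}|x-y|^{-p}|x|^{-1}|y|^{-1}$, and we conclude as before with $\beta=1+p/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near2}]
We use the normalization \eqref{resc}, now with arbitrary $m>0$. Let $E\in\M(m)$ be connected, with $k$ holes. Assume that $\F(E)\le\sum_i\F(\Omega_i)$ for every finite family of discs and centered annuli of total area $m$. We show that, if $p$ is small, $E$ is a disc or a centered annulus. The first part of the theorem then follows by splitting into components, as in the proof of Theorem \ref{main}.

\step1 Put $\ell=1+\sqrt m$, $T=qm^2\ell^{-1-p}$ and $x=P(E)/\ell$. Since $V(E)\ge m^2P(E)^{-p}$, we have
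\[
 \F(E)\ge\ell(x+Tx^{-p})\ge\ell\,T^{\frac1{1+p}}.
\]
By Lemma \ref{flatk}, $N$ annuli of area $m/N$ and outer radius $\ell$ have total energy at most $C\ell(N+T/N)$. Optimizing in $N$ gives $\F(E)\les\ell(1+\sqrt T)$. Hence
\begin{equation}\label{T}
 T\les1,\qquad P(E)+W(E)\les\ell,\qquad V(E)\ge(1-Cp)m^2\ell^{-p}.
\end{equation}
By Lemma \ref{flatk} again, for every disc or centered annulus $\Omega$ of area $m$ with $R_+\ges\ell$,
\begin{equation}\label{alm}
 (P+W)(E)\le(P+W)(\Omega)+Cp\ell.
\end{equation}
Let $\pi s_i^2$ be the area enclosed by $\Gamma_i$. Since $\pi s_0^2\ge m$ and $2\pi/s_0\le W(E)\les\ell$, we have $s_0\ges\ell$. Let $\Omega_0$ be the disc or centered annulus of area $m$ with outer radius $s_0$.

\step2 Assume that $k\le1$, with $s_1=L_1=0$ if $k=0$. Let
\[
 d=\max_{j=0,1}\big((L_j/2\pi)^2-s_j^2\big)\les\ell\,(P(E)-P(\Omega_0)).
\]
We apply Lemma \ref{mono} with the annulus whose squared radii are $s_j^2+d$, and then Lemma \ref{flatk}. This gives $qV(E)\ge qV(\Omega_0)-CpTd/\ell$. Since $W(E)\ge W(\Omega_0)$, we get
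\begin{equation}\label{k01}
 \F(E)\ge\F(\Omega_0)+(1-Cp)\big(P(E)-P(\Omega_0)\big).
\end{equation}
For small $p$ it follows that the boundary curves of $E$ are circles. They are concentric by the strict Riesz rearrangement inequality, see \cite[Lemma 3.6]{GNR}.

\step3 We show that there are no holes if $m\ge m_1$ and $p\le1/m_1$, for a large universal $m_1$. Suppose that the holes have total boundary length $L>0$. Comparing with the disc $B$ of area $m$ in \eqref{alm}, we get $L\le1+Cp\ell$. The holes have total area at most $L^2/4\pi$.

Let $F$ be obtained from $E$ by filling the holes. Then $|F|\sim m$, so the Riesz potential of $F$ is $O(m\ell^{-p})$, and
\[
 q(V(F)-V(E))\les TL^2/\ell\les(\ell^{-1}+p)L.
\]
Thus $\F(E)>\F(F)$ if $m_1$ is large. The proof of \eqref{k01} applies to $F$ and gives $\F(F)\ge\F(B')$, where $B'$ is the disc of area $|F|$. The energy of a disc increases with its radius once the radius exceeds one. So $\F(E)>\F(B)$, a contradiction.

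\step4 Let $m\le m_1$ and $k\ge2$. Each $\Gamma_i$ contributes at least $j(s_i)$ to $P+W$, where $j(s)=2\pi(s+1/s)$. For $s\ge s'$ we have
\[
 j(s)+j(s')-j\big(\sqrt{s^2+s'^2}\big)\ge2\pi\Big(\frac{s'}2+\frac1{s'}\Big)\ge1.
\]
Merging the holes one at a time yields $(P+W)(E)\ge(P+W)(\Omega_0)+1$. This contradicts \eqref{alm} for small $p$, and the first part of the theorem is proved.

\step5 Let $m\le\pi\bar\lambda$. By \cite[Theorem 1.2]{GNR}, at every area up to $\pi\bar\lambda$ the energy $P+W$ is minimized by an annulus. Since discs uniquely maximize $V$, no disc minimizes $\F$. It also follows that a family of at least two discs or annuli of total area $m$ has $\sum_i(P+W)(\Omega_i)\ge16\pi$. The annulus $\Omega$ of area $m$ and inner radius $1$ has $(P+W)(\Omega)\le9\pi$.

Let $S$ be the set of those $q>0$ for which a minimizer exists. It is bounded by \eqref{T}. It is closed in $(0,\infty)$, because both $\inf\F$ and the minimum of $\F$ among annuli are concave in $q$.

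If $q'\notin S$, then at charge $q'$ some family with at least two members has less energy than every single annulus. In particular
\[
 q'\Big(V(\Omega)-\sum_iV(\Omega_i)\Big)\ge7\pi.
\]
This shows that $S$ contains all small charges. Suppose now that $q>q'$ belongs to $S$, with minimizer $E$. By \eqref{T} and Lemma \ref{flatk}, $q'(V(\Omega)-V(E))\les p$. Hence $\sum_iV(\Omega_i)<V(E)$ for small $p$. The family then has less energy than $E$ at charge $q$ as well, which is impossible. Therefore $S=(0,q_c]$ for some $q_c\in(0,\infty)$.
\end{proof}

\subsection{Exponents close to zero}
For small $\alpha$, a straight strip with two ends gains an amount of energy which is logarithmic in its length. An annulus has no such gain.

\begin{proof}[Proof of Theorem \ref{near0}]
Let $\alpha\le\frac12$. The Riesz energy per unit area of a strip of width one is $\sigma_\alpha=b_\alpha/2\pi=2\pi/\alpha+O(1)$. We work with $\mathcal G=\pi P+\mu W+V$, where the universal constant $\mu$ is chosen below.

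\step1 Let $\Omega$ be a centered annulus with radii $R\pm h/2$. We allow $R=h/2$, in which case $\Omega$ is a disc. By Euler's transformation \cite[15.3.3]{AS}, the hypergeometric factor in \eqref{hyp} equals $z^{\frac{\alpha-1}2}u(1-z)$, where $u(w)={}_2F_1(\frac\alpha2,\frac12;1;w)$. We have $u(1)=C_\alpha$ and
\[
 u'(w)=\frac\alpha4(1-w)^{-\frac{1+\alpha}2}\,{}_2F_1\big(1-\tfrac\alpha2,\tfrac12;2;w\big)\le\frac\alpha2(1-w)^{-\frac{1+\alpha}2}.
\]
The factor in \eqref{hyp} is thus at least $C_\alpha z^{\frac{\alpha-1}2}-2\alpha$. Using
\[
 \frac{\rho\sigma}{\rho+\sigma}=\frac{\rho+\sigma}4-\frac{(\rho-\sigma)^2}{4(\rho+\sigma)}
\]
and integrating, we obtain $V(\Omega)/|\Omega|\ge h^\alpha(\sigma_\alpha-C_0h^2/R^2-C_0\alpha)$ for a universal $C_0$. Therefore
\[
 \frac{\mathcal G(\Omega)}{|\Omega|}\ge\frac{2\pi}h+\frac\mu{2hR^2}+h^\alpha\Big(\sigma_\alpha-C_0\frac{h^2}{R^2}-C_0\alpha\Big).
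\]
Define $H$ by $\pi\log H=5C_0+2\pi$, and set $\mu=2C_0H^4$. We use $h^\alpha\ge1+\alpha\log h$.

If $h\ge H$ and $\alpha$ is small, the right-hand side is at least $(\sigma_\alpha-5C_0)(1+\alpha\log H)\ge\sigma_\alpha+2\pi$. If $h\le H$, the term with $\mu$ absorbs the one with $h^2/R^2$. What remains is at least $\sigma_\alpha+2\pi/h+\alpha\sigma_\alpha\log h-C\alpha$, which we minimize in $h$. In both cases
\begin{equation}\label{radlow}
 \mathcal G(\Omega)\ge(\sigma_\alpha+2\pi-C\alpha)\,|\Omega|.
\end{equation}

\step2 Let $E_T$ be the set of points at distance less than $\frac12$ from $[-T,0]\times\{0\}$, and let $S=\R\times(-\frac12,\frac12)$. The Riesz potential of $S$ is
\[
 v(x)=\pi C_\alpha\int_{-1/2}^{1/2}|x_2-t|^{\alpha-1}dt.
\]
Its mean across the strip is $\sigma_\alpha$, and it is bounded by $\sigma_\alpha+C$. Hence
\begin{align*}
 V(E_T)&=\int_{E_T}v-\int_{E_T}\int_{S\setminus E_T}\frac{dy\,dx}{|x-y|^{2-\alpha}}\\
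 &\le\sigma_\alpha|E_T|+C-\int_0^T\!\!\int_1^\infty\frac{ds'\,ds}{(s+s'+1)^2}\le\sigma_\alpha|E_T|+C-\log(T/2).
\end{align*}
Moreover $P(E_T)\le2|E_T|+C$ and $W(E_T)=4\pi$. We can thus fix $T$, independently of $\alpha$, such that
\[
 \mathcal G(E_T)\le(\sigma_\alpha+2\pi)|E_T|-1.
\]
By \eqref{radlow}, for small $\alpha$ every family of discs and centered annuli of total area $|E_T|$ has energy at least $\mathcal G(E_T)+\frac12$. Rescaling to area $\pi$, with $\ell=(|E_T|/\pi)^{1/2}$, proves the theorem for $\lambda_*=\pi\ell^2/\mu$ and $Q=\ell^{3+\alpha}/\mu$.
\end{proof}

\end{document}
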